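# $T\bar T$-deformation from lattice gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the light-cone lattice to a discrete form of flat-space gravity. Each line carries a momentum that fixes the length of its links, and each vertex acquires a shock-wave phase. The resulting gate is local, unitary and independent of the state. For any matter gate, integrable or not, the energy levels obey the inhomogeneous Burgers equation exactly at finite lattice size. For the six-vertex model, solving the gravitational constraints yields the energy-dependent cut-off rapidity postulated by Jiang. We prove that the vacuum energy converges to that of the $T\bar T$-deformed sine-Gordon model, for all volumes and in both the attractive and repulsive regimes. The proof identifies a finite term $\pi/6R$ in the lattice energy, which has to be subtracted along with the bulk term.

## 1 Introduction

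The $T\bar T$-deformation [1,2] turns a two-dimensional quantum field theory into a solvable non-local one. In the continuum it is equivalent to coupling the theory to flat Jackiw–Teitelboim (JT) gravity [3,4]. A lattice version of this statement would define the deformed theory without composite operators.

The closest earlier result is due to Jiang [5]. He considered the light-cone regularization of the sine-Gordon model [6,7] and let the cut-off rapidity depend on the energy and momentum of the state. With a suitable dependence, the non-linear integral equation (NLIE) of the lattice formally tends to the deformed NLIE of [2]. The dependence is read off from the desired answer, and each state has its own transfer matrix. Jiang asked whether the rule follows from some lattice gravity, and whether it extends to other regularizations.

There are two other lattice approaches. Current-current deformations of spin chains [8,9] are built from local charges, which do not include the lattice momentum, and in finite volume they are defined only up to wrapping order. More recently, the finite-size corrections of an undeformed XXZ chain were organized as a generalized $T\bar T$ flow whose couplings vanish with the lattice spacing [10].

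In this paper we construct the lattice gravity and establish its continuum limit. There are three results.

1. A single local gate, supplemented by constraints, gives a spectrum that satisfies the Burgers equation exactly on a finite lattice (Theorem 1). This holds for all momenta and for arbitrary unitary matter gates. The rule of [5] is a consequence.
2. For the six-vertex gate, the vacuum energy converges to the deformed sine-Gordon energy (Theorem 2 and its corollary). No assumption on the Bethe roots is made. We also prove existence and uniqueness of the ground-state solution of the NLIE.
3. The finite-size equations of [5], taken literally, do not have the intended limit even for free fermions. We identify the three terms responsible.

The second result requires a sum over $N$ Bethe roots to accuracy $o(1/N)$. The rigorous estimates known to us [11,12] concern the homogeneous chain, and at half filling in the critical regime they control such sums up to $O(1)$.

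The construction borrows several ideas. The shock-wave phase comes from [13], and momentum-dependent lengths from the picture of $T\bar T$ as a change of particle widths [14]. Lattice lines that carry their own momenta appear in the solution of the chiral Gross–Neveu model [15].

Sections 2 and 3 collect what we need about the lattice model and the field theory. Section 4 defines and solves the lattice gravity. Section 5 treats the continuum limit, and section 6 discusses what remains open.

## 2 Lattice regularization

### 2.1 The light-cone lattice

Take a circle of length $R=Na$ with $2N$ sites, each carrying $\mathbb C^d$. Odd sites hold right-moving ($+$) lines and even sites hold left-moving ($-$) lines. A crossing is a unitary two-site gate. The bare couplings depend on the cut-off, so the gate is a function $S(A)$ of $A=a^2$. We assume that this function is real analytic for $A>0$.

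Let $V$ be the shift by one site to the right. The light-cone translations are

$$U_\pm(A)=V^{\pm1}S_{12}(A)S_{34}(A)\cdots S_{2N-1,2N}(A).\tag{2.1}$$

They commute, and $U_+U_-^{-1}=V^2$. Energy and momentum are defined by

$$U_\pm=e^{-iaP_\pm},\qquad P_\pm=\tfrac12(H\pm P).\tag{2.2}$$

### 2.2 The integrable lattice model

For $0<\kappa<1$, let $\mathsf R(u)$ be the six-vertex matrix with weights

$$1,\qquad b(u)=\frac{\sinh\kappa u}{\sinh\kappa(i\pi-u)},\qquad c(u)=\frac{i\sin\pi\kappa}{\sinh\kappa(i\pi-u)}.$$

It is unitary for real $u$, and $\mathsf R(0)$ is the permutation $\mathrm P$. Define the odd functions

$$\phi_\nu(u)=2\arctan\big(\cot(\pi\kappa\nu)\tanh\kappa u\big),\qquad f(x)=\int\frac{dw}{2\pi}\,\frac{\phi_{1/2}(x-w)}{\cosh w}.$$

For soliton mass $m$ we use the gate

$$S(A)=e^{if(2\Theta)}\,\mathrm P\,\mathsf R(2\Theta),\qquad e^{-2\Theta}=\frac{m^2A}{16}.\tag{2.3}$$

For $A=a^2$ this gives the usual $\Theta=\log(4N/mR)$. The scalar phase is a local counterterm that removes the bulk energy.

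**Bethe ansatz.** Give line $l$ a real rapidity $\theta_l$, and let $T(u)=\mathrm{Tr}_0\,\mathsf R_{0,2N}(u-\theta_{2N})\cdots\mathsf R_{01}(u-\theta_1)$. The counting function is

$$Z_N(u)=B(u)-\sum_k\phi_1(u-u_k),\qquad B(u)=\sum_{l=1}^{2N}\phi_{1/2}(u-\theta_l).\tag{2.4}$$

For the vacuum we always take $N$ even. It has $N$ real roots, which satisfy

$$Z_N(u_j)=2\pi I_j,\qquad I_j=j-\tfrac{N+1}2,\qquad j=1,\dots,N.\tag{2.5}$$

Note that $Z_N(\pm\infty)=\pm N\pi$. The algebraic Bethe ansatz gives the eigenvalues

$$T(\theta_l)=\prod_je^{-i\phi_{1/2}(\theta_l-u_j)}.\tag{2.6}$$

We also need the Gaudin–Korepin formula [16]. For distinct real roots, it states that the pairing of the Bethe vector with its dual is a non-zero multiple of $\det\mathcal G$, where

$$\mathcal G_{jk}=\delta_{jk}Z_N'(u_j)+\phi_1'(u_j-u_k)\tag{2.7}$$

is the Jacobian matrix of (2.5).

The quantity we shall study is the vacuum phase

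$$F_N=\sum_{l\in+}\sum_{j=1}^N\phi_{1/2}(\theta_l-u_j)-\sum_{l\in+}\sum_{l'\in-}f(\theta_l-\theta_{l'}).\tag{2.8}$$

Suppose all $\pm$ lines have rapidity $\theta_\pm$, with $\theta_+-\theta_-=2\Theta$. Then $U_\pm=e^{iNf(2\Theta)}T(\theta_\pm)^{\pm1}$. Summing (2.5) gives $\sum_jB(u_j)=0$, so both $U_+$ and $U_-$ have vacuum eigenvalue $e^{-iF_N/N}$.

### 2.3 The non-linear integral equation

We use the NLIE on the real axis, as in [17]. Let $\{x\}$ be the representative of $x$ modulo $2\pi$ in $(-\pi,\pi]$. To a real function $Z$ we associate

$$Q=\{Z\},\qquad n=\frac{Z-Q}{2\pi}.$$

We call $Z$ **regular** if $Z'>0$ wherever $Z$ is an odd multiple of $\pi$. A regular function passes each such value at most once.

Put $\kappa=1/(1+\xi)$ and $K=\phi_1'/2\pi$, and define $G$ by $G+K*G=K$. The Fourier transforms are

$$\hat K(\omega)=\frac{\sinh\frac{\pi\omega(\xi-1)}2}{\sinh\frac{\pi\omega(\xi+1)}2},\qquad \hat G(\omega)=\frac{\sinh\frac{\pi\omega(\xi-1)}2}{\sinh\frac{\pi\omega\xi}2}\cdot\frac1{2\cosh\frac{\pi\omega}2}.\tag{2.9}$$

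The kernel $G$ is even and analytic in a strip, and it decays exponentially together with its derivatives. Fourier transformation also gives $\phi_{1/2}-G*\phi_{1/2}=\mathrm{gd}$, where $\mathrm{gd}\,u=\arctan\sinh u$.

If $Z_N$ is regular, then $n_N(u)=\#\{j:u_j<u\}-N/2$, and (2.4) reads $Z_N=B-2\pi K*n_N$. This is equivalent to

$$Z_N=D_N+G*Q_N,\qquad D_N=D_N^++D_N^-,\qquad D_N^\pm(u)=\sum_{l\in\pm}\mathrm{gd}(u-\theta_l).\tag{2.10}$$

**The vacuum phase.** Let $B^+$ be the part of $B$ due to the $+$ lines. The first term of (2.8) is $-\int B^+dn_N$. Insert $2\pi n_N=D_N-(Q_N-G*Q_N)$.

The term with $D_N$ gives $\sum_{l\in+}\sum_{l'}f(\theta_l-\theta_{l'})$, with $l'$ running over all lines. Pairs of $+$ lines drop out because $f$ is odd, and the remainder cancels the counterterm. In the other term we integrate by parts, using $Q_N(\pm\infty)=0$. The result is

$$F_N=-\frac1{2\pi}\int (D_N^+)'(v)\,Q_N(v)\,dv.\tag{2.11}$$

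## 3 $T\bar T$-deformation in the continuum

The sine-Gordon vacuum on a circle of length $r$ is described by [7,17]

$$Z(u)=mr\sinh u+(G*\{Z\})(u),\tag{3.1}$$

$$E_0(r)=-2m\,\mathrm{Im}\int\frac{dv}{2\pi}\sinh(v+i\eta)\log\big(1+e^{iZ(v+i\eta)}\big),\tag{3.2}$$

with small $\eta>0$. Since $\{Z\}=2\,\mathrm{Im}\log(1+e^{iZ})$ on the real axis, (3.1) is the $\eta\to0$ form of the familiar equation.

Under the deformation, a level with momentum $P=2\pi s/R$ evolves by [1,2]

$$\partial_tE=E\,\partial_RE+\frac{P^2}R.\tag{3.3}$$

For the vacuum this integrates to

$$E=E_0(R+tE).\tag{3.4}$$

Equations (3.1), (3.2) and (3.4) together form the deformed NLIE. The corresponding CDD factor is $e^{itm^2\sinh(u-v)}$. For a massless right-mover and left-mover with energies $k^+$ and $k^-$, it becomes $e^{2itk^+k^-}$.

## 4 Gravity on the lattice

### 4.1 The proposal

**Variables.** Each line carries, besides its spin, a real momentum $k$ that is conserved along the line. The links of the line have length

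$$\ell=a+2tk,\qquad \ell>0.\tag{4.1}$$

The space at one site is thus $L^2(\{k:\ell>0\})\otimes\mathbb C^d$. We define

$$P_\pm=\sum_{l\in\pm}k_l,\qquad H=P_++P_-,\qquad P=P_+-P_-.\tag{4.2}$$

These are sums of one-site operators.

**The gate.** When a $+$ line with momentum $k^+$ crosses a $-$ line with momentum $k^-$, the two labels exchange sites and the spins are acted on by

$$\mathcal S=e^{2itk^+k^-}\,S(\ell^+\ell^-).\tag{4.3}$$

This is a fixed unitary operator on two neighbouring sites. Let $\mathcal U_\pm$ be the translations (2.1) built from $\mathcal S$.

**The constraints.** A plaquette closes when its opposite sides have equal length. We therefore restrict to configurations in which neighbouring parallel lines have equal $\ell$. This local condition is the lattice form of the flatness constraint $de^\pm=0$ of JT gravity.

We then require a lattice step to act as a translation by $a$:

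$$\mathcal U_\pm=e^{-iaP_\pm-i\alpha/N}\qquad\text{on physical states}.\tag{4.4}$$

This is relation (2.2), now imposed as a constraint. The number $\alpha$ is a normal-ordering constant. For the sine-Gordon model we will find $\alpha=\pi/12$.

On closed configurations a wave function is a vector $\psi(k^+,k^-)\in(\mathbb C^d)^{\otimes2N}$. We have $P_\pm=Nk^\pm$ and $\mathcal U_\pm=e^{2iNtk^+k^-}U_\pm(\ell^+\ell^-)$. Hence (4.4) becomes

$$\mathcal C_\pm\psi=\psi,\qquad \mathcal C_\pm=e^{iP_\pm\ell^\mp+i\alpha/N}\,U_\pm(\ell^+\ell^-).\tag{4.5}$$

The physical Hilbert space is the orthogonal sum, over $(k^+,k^-)$, of the solution spaces of (4.5). On it $H$ and $P$ act by multiplication, so they are commuting self-adjoint operators.

### 4.2 The exact spectrum

Consider the undeformed lattice with the same $N$ and circumference $r$. The commuting unitaries $U_\pm(r^2/N^2)$ are analytic in $r$, so their joint eigenvalues can be written as $e^{-iF_\pm(r)/N}$ with $F_\pm$ real analytic. We call each such pair a level, and count the shifts $F_\pm\to F_\pm+2\pi N$ as different levels.

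Since $V^{2N}=1$, we have $F_+-F_-=2\pi s$ for an integer $s$. The undeformed energy of the level is

$$E_N^{(0)}(r)=\frac{F_+(r)+F_-(r)-2\alpha}{r}.\tag{4.6}$$

**Theorem 1.** *For any gate family $S(A)$ and any $N$, the joint eigenvalues $(E,P)$ on physical states are exactly the solutions, over all levels, of*

$$P=\frac{2\pi s}R,\qquad RE+t(E^2-P^2)=r\,E_N^{(0)}(r),\qquad r=\sqrt{(R+tE)^2-t^2P^2},\tag{4.7}$$

*with $R+t(E\pm P)>0$. Every simple solution $E(R,t)$ obeys the Burgers equation (3.3), where $\partial_R$ is taken at fixed $N$.*

*Proof.* By (4.1), $N\ell^\pm=R+2tP_\pm=R+t(E\pm P)$. Therefore $\ell^+\ell^-=r^2/N^2$. On a joint eigenvector of $U_\pm$, the constraints (4.5) hold if and only if, for some level,

$$(R+2tP_\mp)P_\pm=F_\pm(r)-\alpha.\tag{4.8}$$

The difference and the sum of these two equations give (4.7).

For the second statement, write $rE_N^{(0)}(r)=g(r^2)$ and $\mathcal F=RE+t(E^2-P^2)-g(r^2)$. Using $\partial_RP=-P/R$, we find

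$$\begin{aligned}
\mathcal F_E&=R+2tE-2t(R+tE)\,g',\\
\mathcal F_t&=E^2-P^2-2\big[E(R+tE)-tP^2\big]g',\\
\mathcal F_R&=E+2tP^2/R-2\big[R+tE+t^2P^2/R\big]g'.
\end{aligned}$$

In the combination $\mathcal F_t-E\mathcal F_R+(P^2/R)\mathcal F_E$, the terms with and without $g'$ cancel separately. At a simple solution $\mathcal F_E\ne0$, and division by $-\mathcal F_E$ gives (3.3). ∎

For the six-vertex gate we make three comments.

1. **The rule of [5] is derived.** By (2.3), a $\pm$ line of length $\ell$ has rapidity
$$\theta=\mp\log(m\ell/4).\tag{4.9}$$
On a physical state write $R+t(E\pm P)=re^{\pm\varphi}$. Then $\theta_\pm=\pm(\Theta+\sigma)-\varphi$, with $\Theta=\log(4N/mR)$ and $\sigma=\log(R/r)$. The driving term in (2.10) becomes $2N\arctan[\sinh(u+\varphi)/\cosh(\Theta+\sigma)]$, which is the one postulated in eqs. (4.2) and (4.5) of [5].

2. **Integrability is preserved.** The gate differs from $\mathrm P\mathsf R(\theta-\theta')$ by a scalar that depends only on the conserved labels of the two lines. Such scalars cancel in the Yang–Baxter equation. The transfer matrices commute with $\mathcal C_\pm$ and so act on physical states.

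3. **Unequal lengths can also be treated.** Without the closure condition, $\mathcal U_+^N$ takes every $+$ line once across every $-$ line. The product $\prod_{l\in+}T(\theta_l)$ does the same, because the two crossings of any pair of $+$ lines cancel by unitarity and the Yang–Baxter equation. The vacuum eigenvalue of $\mathcal U_+^N=\mathcal U_-^N$ is therefore $e^{2itP_+P_--iF_N}$. The $N$-th power of (4.4) again gives (4.8), modulo $2\pi$. Theorem 2 shows that the limit of $F_N$ depends only on the total lengths.

### 4.3 The sum over lattices

To exhibit the gravitational action, we impose (4.5) by group averaging [18]. That is, we insert $\sum_{M_\pm\in\mathbb Z}\mathcal C_+^{M_+}\mathcal C_-^{M_-}$ in the inner product. When the solutions of (4.7) are simple, Poisson summation turns this into a positive measure supported on them. It thus reproduces the Hilbert space of section 4.1, up to the normalization of each state.

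Using $P_\pm=(N\ell^\pm-R)/2t$, the amplitudes become

$$\langle\psi'|e^{-i\tau_+P_+-i\tau_-P_-}|\psi\rangle_{\rm phys}=\sum_{M_\pm}e^{i\alpha(M_++M_-)/N}\int dk^+dk^-\,e^{iS_{\rm grav}}\,\langle\psi'|U_+^{M_+}U_-^{M_-}|\psi\rangle,$$

$$S_{\rm grav}=\frac1{2t}\det\begin{pmatrix}N\ell^+-R&-(N\ell^--R)\\ M_-\ell^+-\tau_-&M_+\ell^--\tau_+\end{pmatrix}.\tag{4.10}$$

The last factor of the integrand is the undeformed amplitude on a lattice with $M_\pm$ steps and link lengths $\ell^\pm$. We sum over the sizes and integrate over the lengths.

The matrix in (4.10) is the difference between the periods of that lattice and those of the target space. Its determinant is the quadratic form that appears in the continuum kernel of [4,19].

## 5 The continuum limit

From now on we use the six-vertex gate, with rapidities (4.9).

**Theorem 2.** *Let $0<\kappa<1$, and let $N\to\infty$ through even values. Assume that the ratio of any two lengths within the same family of lines is at most a constant $C$, and that $\sum_{l\in\pm}\ell_l\to L_\pm\in(0,\infty)$. Put $r=\sqrt{L_+L_-}$. Then (3.1) has exactly one regular solution, and*

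$$\lim_{N\to\infty}F_N=\frac r2E_0(r)+\frac\pi{12}.\tag{5.1}$$

**Corollary.** *Set $\alpha=\pi/12$ and fix $R$ and $t$. Every limit point $E$ of deformed lattice vacuum energies with $R+tE>0$ solves (3.4). Conversely, every isolated solution of (3.4) at which $E-E_0(R+tE)$ changes sign is a limit of deformed lattice vacuum energies.*

*Proof of the corollary.* For $P=0$, (4.7) reads $E=E_N^{(0)}(R+tE)$. The functions $E_N^{(0)}$ are continuous by Lemma 1 below. Theorem 2 applies to every sequence $r_N\to r$, so $E_N^{(0)}\to E_0$ locally uniformly. This gives the first claim. The intermediate value theorem gives the second. ∎

### 5.1 The vacuum at finite $N$

**Lemma 1.** *For even $N>C$, equations (2.5) have exactly one real solution with regular $Z_N$. It depends analytically on the rapidities, and its Bethe vector is non-zero.*

*Proof for $\kappa\ge1/2$.* Here $\phi_1'\le0$, and we use the convexity argument of Yang and Yang [20]. Equations (2.5) are the critical point equations of

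$$Y=\sum_j\Big(\int_0^{u_j}B-2\pi I_ju_j\Big)-\sum_{j<k}\int_0^{u_j-u_k}\phi_1.$$

Its Hessian is $\mathcal G$, which is positive definite because $B'>0$ and $\phi_1'\le0$. Up to bounded terms,

$$Y=2\pi N(1-\kappa)\sum_j|u_j|+\pi(2\kappa-1)\sum_{j<k}|u_j-u_k|-2\pi\sum_jI_ju_j.$$

We have $\sum_{j<k}|u_j-u_k|\ge2\sum_jI_ju_j$ and $2|I_j|\le N-1$. The right-hand side is therefore at least $2\pi(1-\kappa)\sum_j|u_j|$. So $Y$ has exactly one critical point. Finally, $Z_N'>0$ everywhere by (2.4).

*Proof for $\kappa<1/2$.* Put $\beta=(\xi-1)/\xi\in(0,1)$. The first factor of $\hat G$ in (2.9) is the transform of a positive function of mass $\beta$. The second is the transform of $1/(2\pi\cosh u)$. Hence

$$\|G\|_1=\beta/2,\qquad\|G'\|_1\le\beta/\pi.\tag{5.2}$$

We first show that if $D_N'(u)=\sum_l\mathrm{sech}(u-\theta_l)<1$, then $D_N(u)$ is less than $\pi/2$ away from $2\pi\mathbb Z$. If $u$ lay between two rapidities of one family, we would have $D_N'(u)\ge N/C>1$. So each family lies on one side of $u$. The inequality

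$$\frac\pi2-|\mathrm{gd}\,x|=\arcsin\mathrm{sech}\,x\le\frac\pi2\,\mathrm{sech}\,x$$

then puts $D_N(u)$ within $\frac\pi2D_N'(u)$ of $0$ or $\pm N\pi$, as claimed.

Let $\mathcal B$ be the set of functions $h$ with $|h|\le\pi/2$ and Lipschitz constant at most $\beta$. It is convex, and compact for locally uniform convergence. If $h\in\mathcal B$ and $D_N+h$ is an odd multiple of $\pi$ at some point, then $D_N'\ge1>\beta$ there. Thus $D_N+h$ crosses each value $2\pi I_j$ exactly once, upwards, and takes no other odd multiple of $\pi$.

By (5.2), the map $h\mapsto G*\{D_N+h\}$ sends $\mathcal B$ to itself. It is continuous by dominated convergence, since there are only finitely many crossings. The Schauder–Tychonoff theorem provides a fixed point, which gives a regular solution of (2.10). Reversing the derivation of (2.10) shows that its crossing points solve (2.5). The matrix (2.7) is positive definite, because $Z_N'(u_j)>0$ and $\hat K>0$.

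For uniqueness, let $\delta Z$ and $\delta n$ be the differences between two regular solutions. Then $\delta Z=-2\pi K*\delta n$. Since $n$ is a non-decreasing function of $Z$,

$$0\le\int\delta n\,\delta Z\,du=-\int\hat K(\omega)\,|\widehat{\delta n}(\omega)|^2\,d\omega.\tag{5.3}$$

This forces $\delta n=0$.

In both regimes $\det\mathcal G>0$, so the Bethe vector is non-zero. Regularity persists under small changes of the rapidities and roots, so the implicit function theorem gives analyticity. ∎

### 5.2 The continuum equation

Let $Z$ be a solution of (3.1). The function $G*Q$ and its derivatives are bounded. For large $|v|$, $Z'$ therefore grows like $e^{|v|}$ and $Z''/Z'$ is bounded.

Let $\gamma$ be a bounded $2\pi$-periodic function of zero mean, with bounded primitive $\Gamma$. At large $|v|$ we write $\gamma(Z)=\Gamma(Z)'/Z'$ and integrate by parts. For any smooth decaying $w$ this gives

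$$\Big|\int w\,\gamma(Z)\,dv\Big|\le\mathrm{const}\int\big(|w|+|w'|\big)e^{-|v|}\,dv.\tag{5.4}$$

We apply this to $\gamma(x)=\{x\}$ and to $\gamma(x)=\{x\}^2-\pi^2/3$. It follows that $G*Q$ decays exponentially, and that

$$Q(\cdot+\Lambda)\to0,\qquad Q^2(\cdot+\Lambda)\to\pi^2/3\qquad(\Lambda\to\infty)\tag{5.5}$$

in the weak-$*$ sense in $L^\infty$.

For $\kappa>1/2$ we need one more identity. Here $K<0$, and $K$ decays like $e^{-2\kappa|u|}$, so it can be convolved with $Z$. Since $\hat K(\pm i)=-1$, the operator $1+K*$ annihilates $\sinh u$. Applying it to (3.1) gives

$$Z=2\pi|K|*n.\tag{5.6}$$

**Lemma 2.** *Equation (3.1) has at most one regular solution.*

*Proof.* The case $\kappa=1/2$ is trivial, since $G=0$. Otherwise, let $Z$ and $\tilde Z$ be regular solutions, equal to $(2j+1)\pi$ at $u_j$ and $\tilde u_j$ respectively, for $j\in\mathbb Z$. Both $|u_j|$ and $|\tilde u_j|$ are $\log|j|+O(1)$, and the slopes there are of order $|j|$. Since $Z-\tilde Z$ decays exponentially, $u_j-\tilde u_j=O(|j|^{-1-\epsilon})$ for some $\epsilon>0$.

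If $\kappa<1/2$, this shows that the bounded function $\delta n$ is integrable. Subtracting the two equations gives $\delta Z=-2\pi K*\delta n$, and (5.3) applies.

If $\kappa>1/2$, we use the fact that (5.6) preserves order, an idea used for exact quantization conditions in [21]. Suppose $\Delta=\sup_j(u_j-\tilde u_j)>0$. The supremum is attained at some $j_0$, and $n(u+\Delta)\ge\tilde n(u)$ for all $u$. By (5.6),

$$Z(u+\Delta)-\tilde Z(u)=2\pi\,|K|*\big[n(\cdot+\Delta)-\tilde n\big](u).$$

The left side vanishes at $u=\tilde u_{j_0}$. Since $|K|>0$, the non-negative bracket vanishes almost everywhere. Then $u_j-\tilde u_j=\Delta$ for all $j$, which contradicts the decay found above. So $u_j\le\tilde u_j$ for all $j$, and the reverse inequality follows by symmetry. ∎

### 5.3 Proof of Theorem 2

A common shift of all rapidities leaves $F_N$ and $L_+L_-$ unchanged. We may therefore take $L_+=L_-=r$.

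**The counting function.** By (4.9),

$$D_N(u)=\sum_{l\in+}2\arctan\frac{m\ell_le^{u}}4-\sum_{l\in-}2\arctan\frac{m\ell_le^{-u}}4.$$

All lengths are $O(1/N)$. Hence, pointwise,

$$D_N\to mr\sinh u,\qquad (D_N^\pm)'\to\tfrac12mr\,e^{\pm u},\qquad 0<(D_N^\pm)'\le\mathrm{const}\cdot e^{\pm u}.\tag{5.7}$$

Since $|Q_N|\le\pi$, every subsequence has a further subsequence along which $Q_N$ has a weak-$*$ limit $q$. By (2.10), $Z_N$ then converges pointwise to $Z=mr\sinh u+G*q$. This function is real analytic and non-constant, so its level sets are discrete. It follows that $Q_N\to\{Z\}$ almost everywhere. Thus $q=\{Z\}$, and $Z$ solves (3.1).

The limit is regular. For $\kappa>1/2$ it is non-decreasing, and (5.6) then gives $Z'>0$. For $\kappa<1/2$, (5.2) shows that at a crossing $mr\cosh u>mr|\sinh u|\ge\pi/2$, while $|G'*Q|<1$. For $\kappa=1/2$ regularity is immediate.

By Lemma 2 the whole sequence converges. Uniqueness also implies that $Z$ is odd.

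**Splitting the integral.** We cannot pass to the limit directly in (2.11), because the integrand has no integrable bound. Introduce the smooth step $\chi(v)=\frac12[1+\tanh(v-\Lambda)]$ and write

$$(D_N^+)'=(1-\chi)(D_N^+)'-\chi\,(D_N^-)'+\chi D_N'.$$

We treat the last term by a real-axis version of the dilogarithm trick [7]. Substitute $D_N'=Z_N'-G'*Q_N$. At a root $Q_N$ jumps from $\pi$ to $-\pi$, so $Q_N^2$ is continuous and $Z_N'Q_N=(Q_N^2/2)'$. At fixed $N$, the function $Q_N$ decays exponentially. Integrating by parts and using that $G'$ is odd, we obtain the exact identity

$$\begin{aligned}-2\pi F_N={}&\int(1-\chi)(D_N^+)'Q_N-\int\chi\,(D_N^-)'Q_N-\frac12\int\chi'Q_N^2\\&-\frac12\iint\big[\chi(v)-\chi(w)\big]G'(v-w)\,Q_N(v)Q_N(w)\,dv\,dw.\end{aligned}\tag{5.8}$$

At fixed $\Lambda$, each integrand now has an integrable bound independent of $N$. For the first two terms this follows from (5.7), and for the third from $|Q_N|\le\pi$. For the last it follows from

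$$\iint|\chi(v)-\chi(w)|\,|G'(v-w)|\,dv\,dw=\int|xG'(x)|\,dx<\infty.$$

So $\lim F_N$ exists. For every $\Lambda$, it is given by (5.8) with $Q_N$ replaced by $Q=\{Z\}$ and $(D_N^\pm)'$ by $\frac12mr\,e^{\pm v}$.

**Removing the step.** Now let $\Lambda\to\infty$. The second term is $O(e^{-\Lambda})$. The third tends to $-\pi^2/6$ by (5.5). The fourth tends to zero by (5.5), because after a shift by $\Lambda$ its kernel is a fixed element of $L^1(\mathbb R^2)$ and can be approximated by finite sums of products.

In the first term we write $Q=2\,\mathrm{Im}\log(1+e^{iZ})$ and move the contour to $\mathrm{Im}\,v=\eta$. For small $\eta$, the principal logarithm is analytic in $0<\mathrm{Im}\,v\le\eta$. Indeed, $\mathrm{Im}\,Z>0$ above the crossings by regularity, and at large $|\mathrm{Re}\,v|$ because the driving term dominates. On the remaining compact set, $1+e^{iZ}$ stays off the cut by continuity.

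On the shifted contour the logarithm decays doubly exponentially, so $1-\chi$ can be replaced by $1$ in the limit. Since $Z$ is odd, $e^{v+i\eta}$ can then be replaced by $\sinh(v+i\eta)$. By (3.2), the first term tends to $-\pi rE_0(r)$.

Altogether $-2\pi\lim F_N=-\pi rE_0(r)-\pi^2/6$, which is (5.1). ∎

The constant in (5.1) adds $\pi/6r$ to the energy, for every coupling. It comes from roots that escape to infinite rapidity. We interpret it as the contribution of the massless doublers known from the Hamiltonian version of the model [22]. It cancels in undeformed energy differences, but it would change the deformed spectrum because (4.7) is non-linear. The choice $\alpha=\pi/12$ removes it.

### 5.4 Free fermion point

At $\kappa=1/2$ we have $\phi_1=0$ and $\phi_{1/2}=\mathrm{gd}$. We take $\theta_\pm=\pm\Theta_r$, with $\Theta_r=\log(4N/mr)$.

**A check of the constant.** The vacuum roots are given, up to ordering, by $\sinh u_j=\cosh\Theta_r\cot q_j$ with $q_j=(2j-1)\pi/2N$. Hence

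$$\frac{F_N}N=\sum_{j=1}^N\arcsin(\tanh\Theta_r\sin q_j)-Nf(2\Theta_r),\qquad f'(x)=\frac{x}{\pi\sinh x}.$$

This is a midpoint sum over $(0,\pi)$ minus the corresponding integral. The massive particles sit near $q=\pi/2$. The Euler–Maclaurin term from the endpoints $q=0,\pi$ contributes $\frac\pi{12}\tanh\Theta_r$ to $F_N$, in agreement with (5.1).

**Excited states.** In the neutral sector, the one-particle modes are $u=h$ and $u=h+i\pi$, where $D_N(h)$ is an odd multiple of $\pi$. Remove a fixed number of real modes from the vacuum and fill equally many complex ones. By (2.6),

$$F_\pm=F_N+2N\sum_i\arctan e^{\pm h_i-\Theta_r},$$

where the sum runs over all removed and added modes. At fixed mode numbers, and with the same $\alpha=\pi/12$, we get locally uniformly in $r$

$$E_N^{(0)}(r)\to E_0(r)+m\sum_i\cosh h_i,\qquad mr\sinh h_i\in\pi(2\mathbb Z+1).$$

The argument of the corollary, applied to (4.7), therefore covers every neutral level of the deformed Dirac fermion with antiperiodic boundary conditions, at any momentum.

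**Comparison with the earlier prescription.** Equations (4.12) and (4.13) of [5] determine the finite-$N$ energy from $r=R+t\tilde E$ and

$$\tilde E=\frac1a\sum_j\Big[\phi_{1/2}(\Theta_r-u_j)+\phi_{1/2}(\Theta_r+u_j)-\frac\pi2\Big]=\frac2R\Big[F_N+N^2\Big(f(2\Theta_r)-\frac\pi4\Big)\Big].$$

At large $x$ we have $f(x)=\frac\pi4-\frac2\pi(x+1)e^{-x}+O(xe^{-3x})$. Theorem 2 then gives, locally uniformly in $r$,

$$\tilde E=\frac rR\Big[E_0(r)+\frac\pi{6r}-\frac{m^2r}{2\pi}\Big(\log\frac{4N}{mr}+\frac12\Big)\Big]+o(1).\tag{5.9}$$

This differs from $E_0(r)$ by a divergent bulk term, by the term $\pi/6r$, and by the factor $r/R$. For $t\ne0$, the equation $r=R+t\tilde E$ consequently has no solution in a given compact subset of $(0,\infty)$ once $N$ is large.

The matching of driving terms in [5] is correct when the continuum energy is supplied as an input. To obtain that energy from the lattice, all three discrepancies must be removed. Here this is done by the counterterm $f$, by the constant $\alpha$, and by the shock-wave phase, which replaces $a$ with $\ell^\mp$ in (4.5).

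## 6 Conclusions and discussions

The gate (4.3), with plaquette closure and the constraints (4.4), defines a $T\bar T$-deformation of any light-cone lattice model with an analytic family of unitary gates. Its amplitudes are sums over lattices weighted by a discrete JT action, and its levels obey the Burgers equation before any limit is taken. The only non-local ingredient is the pair of constraints (4.4), which already define energy and momentum at $t=0$. For the sine-Gordon vacuum we proved convergence for all $0<\kappa<1$ and all volumes.

Two limitations should be noted. First, as in any model with discrete time, each level has copies shifted by multiples of the cut-off, and the vacuum is selected by the usual choice of branch. Second, for excited states we proved convergence only in the neutral sector of the free theory. Theorem 1 reduces the general case to the convergence of undeformed levels. That requires control of complex roots, and in charged sectors the doublers may require a charge-dependent $\alpha$.

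It would also be interesting to insert local operators in the sum over lattices of section 4.3. This would give a regulated definition of deformed correlation functions, whose continuum limit we have not studied.
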